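\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rays}{\mathrm{P}}
\newcommand{\dens}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\ev}[2]{\langle #2|#1|#2\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
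\newcommand{\dif}{\mathrm{d}}

\begin{document}

\title{Deriving the Born Rule from the Composition of Systems, Without the Finiteness Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We determine the role of the finiteness assumption in the derivation of the Born rule by Masanes, Galley and M\"uller. Their consistency axioms alone force a dichotomy: either the Born rule holds, or any two countable ensembles of pure states can be told apart, as in a classical theory. This requires neither continuity nor measurability. Finiteness turns out to be redundant as soon as half of a Bell pair is a countable mixture of pure states, or as soon as two qubits are locally tomographic. If outcome probabilities are continuous, it is enough that reduced states be arbitrary mixtures of pure states. Two explicit non-quantum theories show that neither hypothesis of this last statement can be removed.
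\end{abstract}

\section{Introduction}

Attempts to deduce the Born rule from the rest of quantum mechanics go back at least to Gleason \cite{gleason57}. Most of them take for granted that measurements correspond to orthonormal bases or to operators. A more radical approach, initiated by Mielnik \cite{mielnik74}, describes an outcome by nothing more than the function that gives its probability in each pure state. Such a function need not be quadratic. For example, one can imagine a detector that clicks with probability $|\ip{0}{\psi}|^4$ on a qubit in the state $\psi$. It clicks with probability $1/2$ on an even mixture of $|0\rangle$ and $|1\rangle$, and with probability $1/4$ on an even mixture of $|+\rangle$ and $|-\rangle$, so it separates two ensembles that quantum theory identifies. Which families of such functions make up a consistent theory?

Galley and Masanes \cite{gm17,gm18} studied this question under a \emph{finiteness assumption}: the mixed states of a finite-dimensional system must be described by finitely many parameters. For an isolated system, this leaves infinitely many possibilities. Masanes, Galley and M\"uller \cite{mgm19} then proved that only the Born rule survives if systems can be composed and if the composition of local measurements is associative. They concluded that the measurement postulates of quantum mechanics are redundant.

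Among the hypotheses of that theorem, finiteness (there called the ``possibility of state estimation'') is the only one that does not express a consistency requirement. It is also a strong one. It implies that outcome probabilities are polynomials in the amplitudes and their conjugates, and the proof proceeds by decomposing the resulting finite-dimensional representations of the unitary group. Non-polynomial rules, such as the one considered by Aaronson \cite{aaronson04}, are thus excluded from the start. Kent \cite{kent25} has argued that the assumption is neither necessary nor sufficient for estimating states, and has proposed non-quantum measuring devices as counterexamples. The response \cite{mgm25} agrees that state estimation does not require finiteness, and rejects the devices on two separate grounds: they violate finiteness, and they distinguish half of an entangled pair from every mixture of pure states (see also \cite{stacey24}). This exchange leaves open whether the first ground is needed at all. Is there a consistent non-quantum theory once finiteness is given up? If so, is there one in which reduced states are still mixtures of pure states?

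We answer both questions. Our main result is that the consistency axioms of \cite{mgm19} imply the Born rule as soon as \emph{a single pair} of different countable ensembles, on a single system, is indistinguishable. Every alternative to the Born rule is therefore classical, in the sense that the statistics of such an ensemble determine the ensemble. (Haag and Bannier \cite{haag78} argued for a similar collapse in a model with non-linear dynamics.) In particular, finiteness can be dropped if reduced states are required to be countable mixtures of pure states, a requirement already listed in \cite{gm18}. It can also be dropped if two qubits are locally tomographic, which proves a conjecture from \cite{gm18}. For comparison, the derivation in \cite{gm18} that does without finiteness assumes the purification principle, \textit{i.e.} that \emph{every} ensemble is a reduced state. If uncountable mixtures are allowed, the answer depends on regularity: we obtain the Born rule when outcome probabilities are continuous, and we give a counterexample in which they are Borel.

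The proof has two ingredients. First, one linear relation between pure states can be transported by isometries to every segment of density operators of every finite-dimensional system. There it becomes an averaging equation, all of whose bounded solutions are polynomials. Second, from a polynomial of degree at least two, polarisation extracts a determinant that vanishes on pure states but not on reduced states, and this is inconsistent. Along the way, we get a proof of the theorem of \cite{mgm19} that uses no representation theory.

After recalling the axioms, we extend outcome probabilities to density operators. We then solve the averaging equation and deal with polynomial theories. The two main theorems come next, one for countable ensembles and one for arbitrary ensembles. We end with two toy theories that mark their limits.

Throughout, ``the Born rule'' refers only to outcome probabilities, on single and composite systems. We say nothing about the state after a measurement, which is treated as a separate step in \cite{mgm19}.

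\section{Preliminaries on outcome probability functions}

By a \emph{system} we mean a separable complex Hilbert space of dimension at least $2$. We call it \emph{finite} if its dimension is finite. We write $\rays(H)$ for the set of rays of $H$, which we represent by unit vectors, $\dens(H)$ for the set of density operators, and $[\psi]$ for $\op{\psi}{\psi}$. An \emph{effect} is an operator $F$ such that $0\leq F\leq\one$.

In the following definition, $f(\psi)$ is the probability of the outcome $f$ in the state $\psi$, and $f\star g$ is the event that two local measurements yield $f$ and $g$.

\begin{definition}[\cite{mgm19,mgm25}]\label{def:theory}
A \emph{measurement theory} consists of a set $\F(H)$ of maps from $\rays(H)$ to $[0,1]$ for each system $H$, called \emph{outcome probability functions} (OPFs), and of maps $\star:\F(H)\times\F(K)\to\F(H\otimes K)$, such that
\begin{itemize}
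\item[(A1)] $\F(H)$ is convex and contains the constant functions $0$ and $u_H=1$,
\item[(A2)] $f\circ U\in\F(H)$ for all $f\in\F(K)$ and all unitaries $U:H\to K$,
\item[(A3)] $h({-}\otimes\chi)\in\F(H)$ for all $h\in\F(H\otimes K)$ and all $\chi\in\rays(K)$,
\item[(A4)] $\star$ preserves finite convex combinations in each argument, $0\star u_K=0$, and $u_H\star u_K=u_{H\otimes K}$,
\item[(A5)] $(f\circ U)\star(g\circ V)=(f\star g)\circ(U\otimes V)$ for all unitaries $U,V$,
\item[(A6)] $(f\star g)(\psi\otimes\chi)=f(\psi)\,g(\chi)$,
\item[(A7)] $(f\star g)\star h=f\star(g\star h)$.
\end{itemize}
The theory \emph{obeys the Born rule} if every OPF $f$ has the form $f(\psi)=\ev{F}{\psi}$ for some effect $F$, and if the effect of $f\star g$ is the tensor product of the effects of $f$ and $g$.
\end{definition}

The original definition has one system of each dimension, which makes no difference because of (A2) and (A5). OPFs are not assumed to be measurable. The finiteness assumption says that $\F(H)$ spans a finite-dimensional vector space for every finite system $H$ \cite[Appendix A]{mgm19}. It is \emph{not} part of Definition \ref{def:theory}.

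\begin{definition}
An \emph{ensemble} on $H$ is a Borel probability measure on $\rays(H)$. It is \emph{countable} if it is concentrated on a finite or countably infinite set. Two ensembles are \emph{indistinguishable} if every $f\in\F(H)$ has the same integral against both.
\end{definition}

Integrals against countable ensembles are sums, so they always make sense. We will only use other ensembles when the OPFs are measurable with respect to them.

\section{Reduced states}

From here until Section \ref{section:toy}, we fix a measurement theory. The OPF $f\star u$ describes the outcome $f$ when the system is entangled with an environment that we ignore. In this section, we use it to extend $f$ to density operators. The extension has no reason to be affine: this is essentially what we have to prove.

\begin{fact}\label{fact:isometry}
For all isometries $V:H\to K$ between systems and all $f\in\F(K)$, we have $f\circ V\in\F(H)$.
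\end{fact}
\begin{proof}
Pick unit vectors $x_0\in H$ and $y_0\in K$, and consider the isometries $x\mapsto x\otimes y_0$ and $x\mapsto Vx\otimes x_0$. The orthogonal complements of their ranges have the same dimension (both are infinite if $K$ is). So there is a unitary $U:H\otimes K\to K\otimes H$ such that $U(x\otimes y_0)=Vx\otimes x_0$ for all $x$. By (A6), $f(Vx)=((f\star u_H)\circ U)(x\otimes y_0)$, and we conclude by (A2) and (A3).
\end{proof}

The next fact is an instance of Zurek's envariance argument \cite{zurek05}.

\begin{fact}\label{fact:envariance}
Let $A$ be a finite system and $f\in\F(A)$. For all systems $B$ and all $\xi\in\rays(A\otimes B)$, the number $(f\star u_B)(\xi)$ depends only on $\tr_B[\xi]$.
\end{fact}
\begin{proof}
By (A4), (A6) and (A7),
\[(f\star u_{B\otimes B'})(\xi\otimes\chi')=(f\star u_B)(\xi)\]
for all systems $B'$ and all $\chi'\in\rays(B')$. Suppose that $\xi\in A\otimes B$ and $\xi'\in A\otimes B'$ have the same reduced operator on $A$, and pick $\chi\in\rays(B)$. By the Schmidt decomposition, there is a unitary $V:B\otimes B'\to B'\otimes B$ such that $(\one\otimes V)(\xi\otimes\chi')=\xi'\otimes\chi$. We conclude by (A5), since $u\circ V=u$.
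\end{proof}

\begin{notation}
For all finite systems $A$ and all $f\in\F(A)$, we denote by $\tilde f:\dens(A)\to[0,1]$ the map such that $\tilde f(\tr_B[\xi])=(f\star u_B)(\xi)$. We say that an ensemble $\mu$ on $A$ \emph{represents} $\rho\in\dens(A)$ if $\tilde f(\rho)=\int f\,\dif\mu$ for all $f\in\F(A)$.
\end{notation}

\begin{fact}\label{fact:tilde}
On finite systems,
\begin{enumerate}
\item $\tilde f([\psi])=f(\psi)$,
\item if $g=f\circ U$ with $U$ unitary, then $\tilde g(\rho)=\tilde f(U\rho U^*)$,
\item if $g=f\star u_B$, then $\tilde g(\rho)=\tilde f(\tr_B\rho)$,
\item if a finite complex linear combination $\sum_k c_kf_k$ of OPFs is zero, then so is $\sum_k c_k\tilde f_k$.
\end{enumerate}
\end{fact}
\begin{proof}
The first point follows from (A6), the second from (A5), and the third from (A4) and (A7). For the last one, we may assume that the $c_k$ are real. Move the negative terms to the other side, divide by a large constant, and add a multiple of the OPF $0$ to each side. This gives an equality between two convex combinations of OPFs, which ${-}\star u$ preserves by (A4).
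\end{proof}

We will study $\tilde f$ one segment at a time.

\begin{definition}
A \emph{profile} is a map $\varphi:[0,1]\to[0,1]$ of the form
\[\varphi(t)=\tilde f(\sigma_t),\qquad\sigma_t=(1-t)\sigma_0+t\sigma_1,\]
where $A$ is a finite system, $f\in\F(A)$ and $\sigma_0,\sigma_1\in\dens(A)$.
\end{definition}

If $\varphi$ is a profile, then so is $t\mapsto\varphi((1-t)s+ts')$ for all $s,s'\in[0,1]$: replace $\sigma_0,\sigma_1$ with $\sigma_s,\sigma_{s'}$. The point of this definition is that every profile can be observed on the pure states of every system:

\begin{fact}\label{fact:switch}
For all profiles $\varphi$, all systems $H$ and all orthogonal projections $P$ on $H$, the map $\psi\mapsto\varphi(\ev{P}{\psi})$ is in $\F(H)$.
\end{fact}
\begin{proof}
Let $\xi_0,\xi_1\in A\otimes A$ be purifications of $\sigma_0,\sigma_1$. Define an isometry $V:H\to A\otimes A\otimes H$ by
\begin{equation}\label{eq:switch}
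V\psi=\xi_0\otimes(\one-P)\psi+\xi_1\otimes P\psi.
\end{equation}
Since $(\one-P)\psi$ and $P\psi$ are orthogonal, the reduced operator of $V\psi$ on the first factor is $\sigma_t$, with $t=\ev{P}{\psi}$. So our map is $(f\star u_{A\otimes H})\circ V$, and Fact \ref{fact:isometry} applies.
\end{proof}

\section{An averaging equation}

Through Fact \ref{fact:switch}, a linear relation between pure states will yield a functional equation that all profiles satisfy. For finite sums, equations of this kind are classical \cite{szekelyhidi91}, and so are the two tools we use, invariant means and smoothing. We need infinite sums, and we need the endpoints of the interval, so we give complete proofs.

\begin{lemma}\label{lemma:continuity}
Let $(t_i)$ be a countable family in $(0,1]$, and let $(w_i)$ be real numbers such that $\sum_i|w_i|<\infty$. If $\varphi:[0,1]\to\R$ is bounded and
\begin{equation}\label{eq:sum}
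\varphi(s)=\sum_iw_i\,\varphi((1-t_i)s+t_is')
\end{equation}
for all $s,s'\in[0,1]$, then $\varphi$ is continuous on $[0,1]$.
\end{lemma}
\begin{proof}
Identify $[0,1)$ with $\R/\Z$. Since abelian groups are amenable \cite{greenleaf69}, there is a translation-invariant positive linear functional $m$ on the space of \emph{all} bounded maps from $[0,1)$ to $\R$ such that $m(1)=1$. It is continuous for the supremum norm. The indicator function of a half-open interval of length at most $1/N$ has mean at most $1/N$, because such an interval has $N$ disjoint translates.

For all $t\in(0,1]$ and $s\in[0,1]$, let
\[\Phi_t(s)=m\big(y\mapsto\varphi((1-t)s+ty)\big).\]
Suppose that $0\leq s<s+h\leq1$ and that $\delta=(1-t)h/t$ is at most $1/N$. For all $y\in[0,1-\delta)$,
\[\varphi((1-t)(s+h)+ty)=\varphi((1-t)s+t(y+\delta)).\]
So the map whose mean is $\Phi_t(s+h)$ coincides, outside $[1-\delta,1)$, with a translate of the map whose mean is $\Phi_t(s)$. Therefore $|\Phi_t(s+h)-\Phi_t(s)|\leq2\|\varphi\|_\infty/N$, and $\Phi_t$ is continuous.

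The series in \eqref{eq:sum} converges uniformly in $s'$. Taking its mean with respect to $s'$ gives $\varphi=\sum_iw_i\Phi_{t_i}$, which is a uniformly convergent series of continuous maps.
\end{proof}

\begin{lemma}\label{lemma:polynomial}
Let $\nu$ be a non-zero finite signed Borel measure on $[0,1]$. If $\varphi:[0,1]\to\R$ is continuous and
\begin{equation}\label{eq:integral}
\int\varphi((1-t)s+ts')\,\nu(\dif t)=0
\end{equation}
for all $s,s'\in[0,1]$, then $\varphi$ is a polynomial.
\end{lemma}
\begin{proof}
By the Weierstrass theorem, some moment $m_n=\int t^n\,\nu(\dif t)$ is non-zero. Let $\varphi_\varepsilon$ be the convolution of $\varphi$ with a smooth probability density supported in $[-\varepsilon,\varepsilon]$. It is smooth on $(\varepsilon,1-\varepsilon)$, and it satisfies \eqref{eq:integral} for all $s,s'$ in that interval, because the equation is invariant under translation. Differentiating $n$ times with respect to $s'$ and letting $s'=s$, we get $m_n\,\varphi_\varepsilon^{(n)}(s)=0$. So on every compact subinterval of $(0,1)$, $\varphi$ is a uniform limit of polynomials of degree less than $n$, and therefore is such a polynomial. By continuity, the same holds on $[0,1]$.
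\end{proof}

\section{Polynomial theories}

In this section, we prove that a theory whose profiles are polynomials obeys the Born rule. The first step is a local form of a remark by Carroll \cite{carroll61}.

\begin{fact}\label{fact:segments}
Let $A$ be a finite system. A map $g:\dens(A)\to\R$ whose restriction to every closed segment is a polynomial is itself a polynomial.
\end{fact}
\begin{proof}
We first show, by induction on $m$, that a map $g$ on a product $I_1\times\ldots\times I_m$ of non-trivial intervals that is polynomial in each variable is a polynomial. For all $y\in I_m$, $g({-},y)$ is a polynomial. Since $I_m$ is uncountable, there is an $N$ that bounds its degree for infinitely many $y$. For those $y$, Lagrange interpolation on a fixed finite grid $(x_\alpha)$ gives $g(x,y)=\sum_\alpha L_\alpha(x)\,g(x_\alpha,y)$. For each $x$, both sides are polynomials in $y$, so they are equal for all $y$.

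Now choose affine coordinates on the space of self-adjoint operators of trace $1$. The set $\dens(A)$ contains a box with non-empty interior, on which $g$ coincides with a polynomial $p$. On any segment of $\dens(A)$ that starts at the centre of the box, $g$ and $p$ are polynomials that agree near one end, so they agree on the whole segment.
\end{proof}

The second step relies on the last point of Fact \ref{fact:tilde}: a linear combination of OPFs that vanishes on pure states must vanish on reduced states too.

\begin{proposition}\label{prop:affine}
Let $A$ be a finite system and $f\in\F(A)$. If $\tilde f$ is a polynomial, then it is affine.
\end{proposition}
\begin{proof}
Extend $\tilde f$ to a complex polynomial $p$ on the complex affine space of all operators of trace $1$ on $A$. Suppose that its degree $n$ is at least $2$. Its leading form $p_n$ is a non-zero homogeneous polynomial of degree $n$ on the space of operators of trace $0$. Pick such an operator $T$ with $p_n(T)\neq0$.

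Let $d=\dim A$, let $w\in A\otimes A$ be a maximally entangled unit vector, and let $v=(T\otimes\one)w$. We rescale $T$ so that $\|v\|=1$. The partial trace of $\op{v}{w}$ over the second factor is $T/d$. In particular, $v$ and $w$ are orthogonal.

Let $B=A\otimes\C^4$ and $Y=A\otimes B$. For all unitaries $U$ on $Y$, we define a polynomial on operators of trace $1$ by
\[q_U(Z)=p\big(\tr_B(UZU^*)\big),\]
and we let $\W$ be the complex linear span of the $q_U$. By Fact \ref{fact:tilde}, $q_U$ coincides on $\dens(Y)$ with the extension of the OPF $(f\star u_B)\circ U$. By the same fact,
\begin{equation}\label{eq:injective}
\begin{array}{c}\text{every element of $\W$ that vanishes on}\\\text{all pure states vanishes on $\dens(Y)$.}\end{array}
\end{equation}

Fix orthonormal vectors $e_1,\ldots,e_4\in Y$, and write $z_{ij}=\langle e_i|Z|e_{j+2}\rangle$ for $i,j\in\{1,2\}$. We claim that $\W$ contains every homogeneous polynomial of degree $n$ in these four variables.

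Let $c$ be a complex $2\times2$ matrix of operator norm at most $1$. Let $a_1,a_2\in\C^4$ be the rows of the block matrix $\big(c\ \ (\one-cc^*)^{1/2}\big)$, and let $b_1,b_2$ be the first two vectors of the standard basis of $\C^4$. Both pairs are orthonormal, and $\ip{b_j}{a_i}=c_{ij}$. There is a unitary $U$ on $Y$ such that
\[Ue_i=v\otimes a_i,\qquad Ue_{j+2}=w\otimes b_j.\]
For all $\zeta\in\C$ of modulus $1$, let $D_\zeta$ be the unitary that multiplies $e_1,e_2$ by $\zeta$, multiplies $e_3,e_4$ by $\zeta^{-1}$, and fixes their orthogonal complement. We have
\[D_\zeta ZD_\zeta^*=\sum_{k=-2}^{2}\zeta^kZ_k,\qquad Z_2=\sum_{i,j}z_{ij}\op{e_i}{e_{j+2}},\]
where $Z_0$ has trace $1$ and the other $Z_k$ have trace $0$. So $q_{UD_\zeta}(Z)$ is a Laurent polynomial in $\zeta$ with exponents between $-2n$ and $2n$, and its coefficient of $\zeta^{2n}$ is
\[p_n\big(\tr_B(UZ_2U^*)\big)=p_n(T/d)\,\Big(\sum_{i,j}c_{ij}z_{ij}\Big)^n.\]
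This coefficient is the average of $\zeta^{-2n}q_{UD_\zeta}(Z)$ over the roots of unity of order dividing $4n+1$. Therefore $(\sum_{i,j}c_{ij}z_{ij})^n\in\W$ for all $c$ in a neighbourhood of $0$.

These powers span the space of homogeneous polynomials of degree $n$. Indeed, applying to them a linear form that kills them all yields a polynomial in $c$ that vanishes on an open set, and whose coefficients are non-zero multiples of the values of the form on monomials. This proves the claim.

In particular, $\W$ contains
\[r(Z)=z_{11}^{\,n-2}\,(z_{11}z_{22}-z_{12}z_{21}).\]
If $Z$ is a pure state, the matrix $(z_{ij})$ has rank at most $1$, so $r(Z)=0$. If $Z$ is the even mixture of $(e_1+e_3)/\sqrt2$ and $(e_2+e_4)/\sqrt2$, then $r(Z)=4^{-n}$. This contradicts \eqref{eq:injective}.
\end{proof}

\begin{corollary}\label{cor:born}
If all profiles are polynomials, then the theory obeys the Born rule.
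\end{corollary}
\begin{proof}
On a finite system, $\tilde f$ is affine by Fact \ref{fact:segments} and Proposition \ref{prop:affine}. So $\tilde f(\rho)=\tr(F\rho)$ for some self-adjoint $F$, which is an effect because $0\leq f\leq1$.

On an arbitrary system $H$, let $Q(x)=\|x\|^2f(x/\|x\|)$, with $Q(0)=0$. By Fact \ref{fact:isometry}, the restriction of $Q$ to each finite-dimensional subspace comes from a unique Hermitian form. So $Q$ comes from a Hermitian form on $H$. Since $0\leq Q(x)\leq\|x\|^2$, this form is given by an effect.

Finally, let $F$ and $G$ be the effects of $f$ and $g$. By (A6), $F\otimes G$ and the effect of $f\star g$ have the same expectation on every product vector. Polarising in each factor, we find that they have the same matrix elements between product vectors, so they are equal.
\end{proof}

\section{Countable ensembles}

We can now state the main result. The last condition in it is local tomography for two qubits, in the linear-algebraic form used in \cite{gm18}.

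\begin{theorem}\label{thm:countable}
For every measurement theory, the following are equivalent:
\begin{enumerate}
\item[(a)] the theory obeys the Born rule,
\item[(b)] some system has two different countable ensembles that are indistinguishable,
\item[(c)] for some system $H$, $\F(H)$ spans a finite-dimensional space,
\item[(d)] the reduced state $\one/2\in\dens(\C^2)$ of a Bell pair is represented by a countable ensemble,
\item[(e)] every element of $\F(\C^2\otimes\C^2)$ is a finite linear combination of OPFs $f\star g$ with $f,g\in\F(\C^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(b) $\Rightarrow$ (a). Subtracting the two ensembles, we get distinct rays $\psi_0,\psi_1,\ldots$ of a system $H$ and absolutely summable real numbers $c_0,c_1,\ldots$, with $c_0\neq0$, such that $\sum_ic_i\,g(\psi_i)=0$ for all $g\in\F(H)$. Let $P=\one-[\psi_0]$ and $t_i=\ev{P}{\psi_i}$. Then $t_0=0$, and $t_i\in(0,1]$ for all $i\neq0$.

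Let $\varphi$ be a profile. For all $s,s'\in[0,1]$, Fact \ref{fact:switch} applied to the profile $t\mapsto\varphi((1-t)s+ts')$ gives
\[c_0\,\varphi(s)+\sum_{i\neq0}c_i\,\varphi((1-t_i)s+t_is')=0.\]
By Lemma \ref{lemma:continuity}, $\varphi$ is continuous. The measure $\nu=\sum_ic_i\delta_{t_i}$ is non-zero, since $\nu(\{0\})=c_0$. By Lemma \ref{lemma:polynomial}, $\varphi$ is a polynomial, and Corollary \ref{cor:born} applies.

(c) $\Rightarrow$ (b). If the dimension is $r$, the evaluations at any $r+1$ distinct rays satisfy a non-trivial real linear relation. Its coefficients add up to $0$, because $u_H\in\F(H)$. Its positive and negative parts, once normalised, are the required ensembles.

(d) $\Rightarrow$ (b). Let $\mu$ represent $\one/2$. By Fact \ref{fact:tilde}, so does the image of $\mu$ by any unitary. Since $\mu$ has countably many atoms, some unitary sends one of them to a ray that is not an atom, and the corresponding image differs from $\mu$.

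(e) $\Rightarrow$ (a). Identify $\rays(\C^2)$ with the Bloch sphere $S^2$, and let $P$ be the projection on the singlet state. Its expectation in the product state with Bloch vectors $x,y$ is $(1-x\cdot y)/4$. Let $\varphi$ be a profile. By Fact \ref{fact:switch}, (e) and (A6), the kernel
\[k(x,y)=\varphi\big((1-x\cdot y)/4\big)\]
is a finite linear combination of products $f(x)g(y)$. So the maps $k({-},y)$ span a finite-dimensional space of bounded functions on $S^2$. The group $\mathrm{SO}(3)$ acts on this space and preserves the supremum norm.

By a theorem of van der Waerden \cite{waerden33}, every bounded finite-dimensional representation of a compact connected semisimple Lie group is continuous. Let $R_\theta$ be the rotation of angle $\theta$ about an axis orthogonal to $y$. The map $\theta\mapsto k(R_\theta y,y)=\varphi((1-\cos\theta)/4)$ is then a matrix coefficient of a continuous finite-dimensional representation of the circle, \textit{i.e.} a trigonometric polynomial. Since it is even, it is a polynomial in $\cos\theta$.

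Thus every profile is a polynomial on $[0,\frac12]$. Applying this to $t\mapsto\varphi(1-t)$ and to $t\mapsto\varphi(\frac14+\frac34t)$, we find that $\varphi$ is also a polynomial on $[\frac12,1]$ and on $[\frac14,\frac58]$. So it is a polynomial on $[0,1]$, and Corollary \ref{cor:born} applies.

It remains to see that (a) implies the other conditions. It clearly implies (c) and (d), and therefore (b). If all the OPFs of $\C^2\otimes\C^2$ are constant, then (e) is trivial. Otherwise, restricting one of them to a suitable plane gives, by Fact \ref{fact:isometry}, an OPF of $\C^2$ whose effect is not scalar. The unitary conjugates of this effect, together with $\one$, span all self-adjoint operators on $\C^2$. Their tensor products span all self-adjoint operators on $\C^2\otimes\C^2$, which gives (e).
\end{proof}

The implication (c) $\Rightarrow$ (a) contains the theorem of \cite{mgm19}, which assumes (c) for all finite systems. Condition (d) is a single instance of the consistency constraint C4 of \cite{gm18}, which asks that all reduced and conditional states be countable mixtures of pure states. So if that constraint is added to Definition \ref{def:theory}, finiteness becomes a theorem.

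Galley and Masanes proved, assuming finiteness, that non-quantum theories violate local tomography on $\C^3\otimes\C^3$, and they conjectured the same for $\C^2\otimes\C^2$ \cite{gm18}. For measurement theories, this is the implication (e) $\Rightarrow$ (a). However, their result involves no system other than the two in question, and the conjecture can be read in the same way. It holds in that reading too:

\begin{proposition}
Let $\F_2$ and $\F_4$ be sets of $[0,1]$-valued maps on $\rays(\C^2)$ and $\rays(\C^2\otimes\C^2)$ that contain $1$, are closed under unitaries, and span finite-dimensional spaces $V_2$ and $V_4$. Let $\star:V_2\times V_2\to V_4$ be a bilinear map that satisfies (A6) and whose image spans $V_4$. Then all the elements of $\F_2$ and $\F_4$ are given by effects.
\end{proposition}
\begin{proof}
Let $(f_a)$ be a basis of $V_2$. The maps $f_a\star f_b$ span $V_4$, and by (A6) their restrictions to product states are linearly independent. So restriction to product states is injective on $V_4$.

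By \cite{gm17} (see also \cite[Appendix A]{mgm19}), the complexification of $V_4$ is a direct sum of some of the irreducible spaces $\mathcal N_k$ of harmonic polynomials of bidegree $(k,k)$ in $\psi,\bar\psi$. We have $\dim\mathcal N_k=\binom{k+3}{3}^2-\binom{k+2}{3}^2$. The restrictions of such polynomials to product states have bidegree $(k,k)$ in each qubit, so they lie in a space of dimension $(k+1)^4$. The difference
\[\dim\mathcal N_k-(k+1)^4=\tfrac1{12}\,k\,(k+1)^2\,(2k^2-k-4)\]
is positive for all $k\geq2$, so only $\mathcal N_0$ and $\mathcal N_1$ can occur. This proves the result for $\F_4$. For $\F_2$, use $f(\psi)=(f\star1)(\psi\otimes\chi)$.
\end{proof}

\section{Arbitrary ensembles}

A source may also draw its state from a continuous distribution. The proof of (d) $\Rightarrow$ (b) then breaks down, because the uniform ensemble is invariant under all unitaries. If OPFs are continuous, we can use large environments instead.

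\begin{theorem}\label{thm:continuous}
Assume that all the OPFs of all finite systems are continuous. The following are equivalent:
\begin{enumerate}
\item[(a)] the theory obeys the Born rule,
\item[(b$'$)] some finite system has two different ensembles that are indistinguishable,
\item[(d$'$)] every density operator of every finite system is represented by an ensemble.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly, (a) implies (b$'$) and (d$'$). For the converses, note that $\tilde f$ is continuous for all $f$, because $f\star u$ is continuous and purifications can be chosen continuously. In particular, all profiles are continuous. By Corollary \ref{cor:born}, we only need to prove that they are polynomials.

(b$'$) $\Rightarrow$ (a). Let $\lambda\neq0$ be the difference of the two ensembles. There is a unit vector $\chi$ such that the image $\nu$ of $\lambda$ by $\psi\mapsto|\ip{\chi}{\psi}|^2$ is non-zero. Otherwise, for all $k\geq0$, the polynomial $\int|\ip{\chi}{\psi}|^{2k}\,\lambda(\dif\psi)$ in $\chi,\bar\chi$ would vanish. Then $\lambda$ would annihilate all monomials of bidegree $(k,k)$ in $\psi,\bar\psi$, and it would be zero by the Stone--Weierstrass theorem. By Fact \ref{fact:switch} with $P=[\chi]$, every profile satisfies \eqref{eq:integral}, and Lemma \ref{lemma:polynomial} applies.

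(d$'$) $\Rightarrow$ (a). Fix a finite system $A$, and let $\tau=\one/\dim A$. For all $m\geq2$, let $X_m=A\otimes A\otimes\C^2\otimes\C^m$. Choose a plane $R\subseteq X_m$, with orthogonal projection $\Pi_R$, and an ensemble $\mu$ that represents $\Pi_R/2$. Let $\kappa_m$ be the distribution of $\ev{\Pi_R}{\psi}$ under $\mu$.

By Fact \ref{fact:tilde}, the average of $\mu$ over the group $\mathrm U(R)\times\mathrm U(R^\bot)$ still represents $\Pi_R/2$, and we can transport it to any other plane by a unitary. So for \emph{all} planes $R\subseteq X_m$ and all $g\in\F(X_m)$,
\begin{equation}\label{eq:plane}
\tilde g(\Pi_R/2)=\E\,g\big(\sqrt q\,x+\sqrt{1-q}\,y\big),
\end{equation}
where $q,x,y$ are independent, $q$ has distribution $\kappa_m$, and $x$ and $y$ are uniform unit vectors of $R$ and $R^\bot$. Along a subsequence, $\kappa_m$ converges weakly to a probability measure $\kappa$ on $[0,1]$.

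Let $f\in\F(A)$ and $\sigma_0,\sigma_1\in\dens(A)$. Let $V$ be the isometry \eqref{eq:switch}, with $H=\C^2$ and $P$ of rank $1$. We apply \eqref{eq:plane} to $g=f\star u$ and $R=V(\C^2)\otimes e$, where $e$ is a unit vector of $\C^m$. Write $\operatorname{red}$ for the partial trace over all the factors of $X_m$ but the first. Then:
\begin{itemize}
\item $\operatorname{red}(\Pi_R/2)=\sigma_{1/2}$.
\item $\operatorname{red}[x]=\sigma_t$, where $t$ is uniform on $[0,1]$, because $\ev{P}{\psi}$ is uniform when $\psi$ is a uniform unit vector of $\C^2$.
\item $\operatorname{red}[y]\to\tau$ in probability as $m\to\infty$. Indeed, we can take for $y$ the normalised projection on $R^\bot$ of a standard Gaussian vector $\gamma\in X_m$. Since $\dim R=2$, the distance from $y$ to $\gamma/\|\gamma\|$ tends to $0$ in probability, and $\operatorname{red}[\gamma/\|\gamma\|]\to\tau$ by the law of large numbers.
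\item $\operatorname{red}\op{x}{y}\to0$ in probability. Indeed, this operator only involves the component of $y$ in the subspace $A\otimes A\otimes\C^2\otimes e$, whose dimension does not depend on $m$.
\end{itemize}
Since $\tilde f$ is uniformly continuous and bounded, we get in the limit
\begin{equation}\label{eq:limit}
\tilde f(\sigma_{1/2})=\int\!\!\int_0^1\tilde f\big(q\sigma_t+(1-q)\tau\big)\,\dif t\,\kappa(\dif q),
\end{equation}
where $\kappa$ does not depend on $f$, $\sigma_0$ or $\sigma_1$.

If $\kappa=\delta_1$, then every profile that comes from $A$ satisfies \eqref{eq:integral}, with $\nu$ equal to the Lebesgue measure minus $\delta_{1/2}$. So it is a polynomial by Lemma \ref{lemma:polynomial}.

Otherwise, take $\sigma_0=\sigma_1=\sigma$ in \eqref{eq:limit}, and iterate. This gives $\tilde f(\sigma)=\E\,\tilde f(Q_k\sigma+(1-Q_k)\tau)$, where $Q_k$ is a product of $k$ independent variables of distribution $\kappa$. Since $\E\,Q_k\to0$, we get $\tilde f(\sigma)=\tilde f(\tau)$ for all $\sigma$. So every profile that comes from $A$ is constant.
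\end{proof}

\section{Two toy theories}\label{section:toy}

Theorem \ref{thm:continuous} derives the Born rule from two hypotheses: OPFs are continuous, and reduced states are ensembles. We now describe two non-quantum measurement theories, each of which satisfies one of them. In particular, finiteness cannot simply be deleted from the theorem of \cite{mgm19}.

\subsection{A theory with continuous OPFs}

Imagine a device that reads the local density operator, in the manner of Kent's devices \cite{kent05,kent25}, and then chooses a quantum measurement accordingly. In general, such a device does not fit Definition \ref{def:theory}, because its behaviour on pure states does not determine it. This difficulty disappears if the choice is made in a sufficiently rigid way.

\begin{definition}
An \emph{exponential field} on a system $H$ is a map $E$ from $\dens(H)$ to the set of effects that has the form
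\[E(\rho)=\sum_{j=1}^re^{\tr(M_j\rho)}F_j,\]
where the $M_j$ and $F_j$ are bounded self-adjoint operators. Its OPF is $\psi\mapsto\ev{E([\psi])}{\psi}$.
\end{definition}

\begin{fact}\label{fact:field}
An exponential field is determined by its OPF.
\end{fact}
\begin{proof}
Subtract two fields that have the same OPF, merge the terms whose exponents differ by a scalar operator, and drop the terms that vanish. If any term is left, we get an identity
\[\sum_je^{\ev{M_j}{\psi}}\ev{F_j}{\psi}=0\]
in which no $F_j$ is zero and no $M_j-M_k$ with $j\neq k$ is scalar.

There is a unit vector $x$ such that $\ev{F_j}{x}\neq0$ for all $j$ and such that $x$ is not an eigenvector of any of these differences, because each of these finitely many conditions only excludes the zeros of a non-zero real polynomial. There is then a unit vector $y\perp x$ such that the numbers $\operatorname{Re}\langle x|M_j|y\rangle$ are distinct. For $\psi=\cos\theta\,x+\sin\theta\,y$ and $z=e^{2i\theta}$, the identity reads
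\[\sum_jL_j(z)\,e^{b_jz+\bar b_j/z}=0,\]
where the $L_j$ are non-zero Laurent polynomials and the $b_j$ are distinct. By analytic continuation, it holds for all $z\neq0$. This is impossible if there is only one term. If there are several, choose $j$ such that $|b_j|$ is maximal, and let $z\to\infty$ along the positive multiples of $\bar b_j$. The $j$-th term dominates all the others, which is again a contradiction.
\end{proof}

\begin{proposition}
The OPFs of exponential fields form a measurement theory whose OPFs are continuous, which contains all quantum OPFs, and which does not obey the Born rule.
\end{proposition}
\begin{proof}
If $f$ and $g$ have fields $E$ and $E'$, we let $f\star g$ be the OPF of $\rho\mapsto E(\tr_K\rho)\otimes E'(\tr_H\rho)$. This is an exponential field, with exponents $M_j\otimes\one+\one\otimes M'_k$, and it is well-defined by Fact \ref{fact:field}. For all isometries $V$, $f\circ V$ is the OPF of $\rho\mapsto V^*E(V\rho V^*)V$, which gives (A2) and (A3). The other axioms hold at the level of fields. Constant fields give the quantum OPFs, and $\psi\mapsto e^{-|\ip{\chi}{\psi}|^2}$ is an OPF that is not quantum.
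\end{proof}

\subsection{A theory in which all states are ensembles}

The second device tests exactly whether the state lies in a given subspace. We combine it with quantum measurements that never rule out a state.

\begin{definition}
An effect $F$ is \emph{unsharp} if each of $F$ and $\one-F$ is either zero or injective.
\end{definition}

Positive operators that are zero or injective are stable under sums, under tensor products, and under compression to a closed subspace. Since $\one-F\otimes G=(\one-F)\otimes\one+F\otimes(\one-G)$, unsharp effects are stable under convex combinations, tensor products and compressions. They are dense in norm among all effects.

\begin{definition}
Let $\CC$ be a countable set of closed subspaces of $H$, and let $R$ be a non-zero closed subspace. A vector $\psi\in R$ is \emph{generic in $R$} if every member of $\CC$ that contains $\psi$ contains $R$. A map $f:\rays(H)\to[0,1]$ is \emph{stratified} if there is a set $\CC$ with the following property: for all $R$, there is an unsharp effect $F_R$ on $R$ such that $f(\psi)=\ev{F_R}{\psi}$ for all unit vectors $\psi$ that are generic in $R$.
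\end{definition}

By the Baire category theorem, generic vectors are dense in $R$. So $F_R$ is determined by $f$, and it does not depend on $\CC$. For the same reason, if $R'\subseteq R$ and if these two subspaces lie in the same members of $\CC$, then $F_{R'}$ is the compression of $F_R$.

\begin{notation}
For all closed subspaces $W\subseteq H\otimes K$, we denote by $W_H$ the smallest closed subspace $R\subseteq H$ such that $W\subseteq R\otimes K$, and similarly for $W_K$. We have $W\subseteq W_H\otimes W_K$. When $W=\C\psi$, we write $\psi_H$ and $\psi_K$. For all stratified maps $f$ and $g$, with effects $(F_R)$ and $(G_S)$, we let
\[(f\star g)(\psi)=\ev{F_{\psi_H}\otimes G_{\psi_K}}{\psi}.\]
\end{notation}

\begin{theorem}\label{thm:stratified}
Stratified maps form a measurement theory that does not obey the Born rule. On finite systems, its OPFs are Borel. Moreover, all its reduced and conditional states are ensembles: for all $\psi\in\rays(H\otimes K)$ and all $g\in\F(K)$ such that $(u_H\star g)(\psi)>0$, there is an ensemble $\mu$ on $H$ such that, for all $f\in\F(H)$,
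\[\frac{(f\star g)(\psi)}{(u_H\star g)(\psi)}=\int f\,\dif\mu.\]
\end{theorem}
\begin{proof}
For (A1), take the union of the sets $\CC$ involved. For (A2) and (A3), take inverse images of the members of $\CC$ by the relevant isometry.

We check that $f\star g$ is stratified. Let $\CC$ and $\CC'$ be sets that work for $f$ and $g$. Consider the set of all $S\otimes K$ with $S\in\CC$ and all $H\otimes S'$ with $S'\in\CC'$. Let $\psi$ be generic in $W$ with respect to this set. For all $S\in\CC$,
\[\psi_H\subseteq S\ \Leftrightarrow\ \psi\in S\otimes K\ \Leftrightarrow\ W\subseteq S\otimes K\ \Leftrightarrow\ W_H\subseteq S.\]
So $F_{\psi_H}$ is the compression of $F_{W_H}$, and the same holds on $K$. Therefore $f\star g$ is stratified, and its effect on $W$ is the compression of $F_{W_H}\otimes G_{W_K}$.

As a result, for all stratified maps $h$ on a third system $L$, with effects $(J_T)$, both sides of (A7) are equal to
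\[\psi\mapsto\ev{F_{\psi_H}\otimes G_{\psi_K}\otimes J_{\psi_L}}{\psi}.\]
Axioms (A4) and (A5) follow from the uniqueness of the effects $F_R$, and (A6) holds because every unit vector is generic in its own line.

The indicator function of a ray is stratified, so the Born rule fails. Every vector is generic in the intersection of the members of $\CC$ that contain it. In finite dimension, there are only countably many such intersections, so stratified maps are Borel.

It remains to construct $\mu$. Let $R=\psi_H$ and $G=G_{\psi_K}$. The quotient in the statement is $\tr(F_R\rho)$, where $\rho$ is the reduced operator on $R$ of the vector $(\one\otimes G^{1/2})\psi$, once normalised. Since $G$ is non-zero and unsharp, it is injective, so $\rho$ is injective on $R$.

Let $\gamma$ be the centred complex Gaussian measure on $R$ with covariance $\rho$, and let $\mu$ be the image in $\rays(H)$ of the probability measure $\|x\|^2\,\gamma(\dif x)$. (This is the Scrooge, or GAP, ensemble of $\rho$ \cite{jozsa94,goldstein06}.) Every proper closed subspace of $R$ is $\gamma$-negligible, so almost every vector is generic in $R$. Therefore $f$ coincides $\mu$-almost everywhere with a continuous map, and
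\[\int f\,\dif\mu=\int\ev{F_R}{x}\,\gamma(\dif x)=\tr(F_R\rho).\qedhere\]
\end{proof}

In this theory, every quantum effect is available up to arbitrarily small noise, and yet any two rays can be distinguished perfectly in a single shot. Unlike Kent's devices, its measurements cannot tell half of an entangled pair from a suitable mixture of rays. By Theorem \ref{thm:countable}, for a Bell pair this mixture has to be uncountable.

\section{Conclusion}

Under the consistency axioms of \cite{mgm19}, the Born rule is equivalent to the existence of one pair of different but indistinguishable countable ensembles. The finiteness assumption is redundant if reduced states are countable ensembles, or if they are arbitrary ensembles and OPFs are continuous. It is not redundant in general.

Several questions remain. Theorem \ref{thm:stratified} gives one theory with Borel OPFs in which all states are ensembles: can all such theories be classified? Theorem \ref{thm:countable} starts from an exact indistinguishability, whereas experiments can only bound a difference between two ensembles. Is there a natural class of theories for which such a bound controls the distance to the Born rule? Finally, Proposition \ref{prop:affine} uses complex phases, and it would be interesting to know what replaces it for real and quaternionic Hilbert spaces.

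\begin{thebibliography}{99}

\bibitem{gleason57}
A.~M. Gleason, ``Measures on the closed subspaces of a Hilbert space,'' \emph{J. Math. Mech.}, vol.~6, pp. 885--893, 1957.

\bibitem{mielnik74}
B.~Mielnik, ``Generalized quantum mechanics,'' \emph{Commun. Math. Phys.}, vol.~37, pp. 115--152, 1974.

\bibitem{gm17}
T.~D. Galley and L.~Masanes, ``Classification of all alternatives to the Born rule in terms of informational properties,'' \emph{Quantum}, vol.~1, p.~15, 2017. arXiv:1610.04859.

\bibitem{gm18}
T.~D. Galley and L.~Masanes, ``Any modification of the Born rule leads to a violation of the purification and local tomography principles,'' \emph{Quantum}, vol.~2, p. 104, 2018. arXiv:1801.06414.

\bibitem{mgm19}
L.~Masanes, T.~D. Galley, and M.~P. M\"uller, ``The measurement postulates of quantum mechanics are operationally redundant,'' \emph{Nature Communications}, vol.~10, p. 1361, 2019. arXiv:1811.11060.

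\bibitem{aaronson04}
S.~Aaronson, ``Is quantum mechanics an island in theoryspace?'' arXiv:quant-ph/0401062, 2004.

\bibitem{kent25}
A.~Kent, ``The measurement postulates of quantum mechanics are not redundant,'' \emph{Quantum}, vol.~9, p. 1749, 2025.

\bibitem{mgm25}
L.~Masanes, T.~D. Galley, and M.~P. M\"uller, ``Response to `The measurement postulates of quantum mechanics are not redundant','' \emph{Quantum}, vol.~9, p. 1592, 2025. arXiv:2309.01650.

\bibitem{stacey24}
B.~C. Stacey, ``Contradictions or curiosities? On Kent's critique of the Masanes--Galley--M\"uller derivation of the quantum measurement postulates,'' arXiv:2405.17733, 2024.

\bibitem{haag78}
R.~Haag and U.~Bannier, ``Comments on Mielnik's generalized (non linear) quantum mechanics,'' \emph{Commun. Math. Phys.}, vol.~60, pp. 1--6, 1978.

\bibitem{zurek05}
W.~H. Zurek, ``Probabilities from entanglement, Born's rule $p_k=|\psi_k|^2$ from envariance,'' \emph{Phys. Rev. A}, vol.~71, p. 052105, 2005.

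\bibitem{szekelyhidi91}
L.~Sz\'ekelyhidi, \emph{Convolution Type Functional Equations on Topological Abelian Groups}. World Scientific, 1991.

\bibitem{greenleaf69}
F.~P. Greenleaf, \emph{Invariant Means on Topological Groups and Their Applications}. Van Nostrand, 1969.

\bibitem{carroll61}
F.~W. Carroll, ``A polynomial in each variable separately is a polynomial,'' \emph{Amer. Math. Monthly}, vol.~68, p.~42, 1961.

\bibitem{waerden33}
B.~L. van~der Waerden, ``Stetigkeitss\"atze f\"ur halbeinfache Liesche Gruppen,'' \emph{Math. Z.}, vol.~36, pp. 780--786, 1933.

\bibitem{kent05}
A.~Kent, ``Nonlinearity without superluminality,'' \emph{Phys. Rev. A}, vol.~72, p. 012108, 2005.

\bibitem{jozsa94}
R.~Jozsa, D.~Robb, and W.~K. Wootters, ``Lower bound for accessible information in quantum mechanics,'' \emph{Phys. Rev. A}, vol.~49, pp. 668--677, 1994.

\bibitem{goldstein06}
S.~Goldstein, J.~L. Lebowitz, R.~Tumulka, and N.~Zangh\`i, ``On the distribution of the wave function for systems in thermal equilibrium,'' \emph{J. Stat. Phys.}, vol. 125, pp. 1193--1221, 2006.

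\end{thebibliography}

\end{document}
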